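\documentclass[twocolumn,amsmath,amssymb,a4paper,prl]{revtex4}
\begin{document}

\title{Macroscopic Stochastic Turing Patterns on a Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stochastic Brusselator on a network is studied through its master equation, with no system size expansion. For all reaction rates, including those that admit no Turing instability at any diffusivity, we prove that a large network with a sufficiently slow activator and fast inhibitor splits into activator-rich and activator-poor nodes. The contrast does not vanish with the noise, and the patterned states carry all the stationary probability, up to a remainder exponentially small in the population size. The share of activator held by the rich nodes is bounded explicitly, and determined on regular networks. On dense networks the thresholds do not depend on the number of nodes, and a finite fraction of the nodes is rich.
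\end{abstract}
\maketitle

Diffusion can destabilize a uniform chemical equilibrium and so create spatial order \cite{turing}. When molecules are counted one by one, patterns also appear where the equilibrium is stable, because demographic noise keeps exciting the weakly damped modes \cite{butler,biancalani}. Such stochastic Turing patterns are usually described within the linear noise approximation \cite{mckane}. They are then Gaussian ripples on the uniform state, of amplitude proportional to $N^{-1/2}$, where $N$ measures the local population. Non-normal kinetics can make the prefactor large \cite{giant}, and the spectral theory continues to be refined \cite{shih}, but the ripples always fade as $N$ grows.

The Turing mechanism was brought to networks by Othmer and Scriven \cite{othmer} and by Nakao and Mikhailov \cite{nakao}. Asslani, Di Patti and Fanelli \cite{adf} added demographic noise. Simulating the Brusselator just outside the Turing region, they saw the nodes separate into two groups, and they related this to a peak in the linear noise spectrum. The method was developed further in \cite{abfm}. A linear theory cannot tell, however, whether a separation of finite amplitude survives for large $N$.

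Finite amplitude states can coexist with a stable uniform state \cite{nakao,wolfrum}, and stable spikes on graphs have been constructed \cite{kww}. Noise can trigger localized bursts \cite{hecht,burst}, and non-normal networks amplify the perturbations that lead to patterns \cite{muolo}. Coexistence does not decide which state the master equation prefers. That depends on the rates of rare transitions in both directions \cite{fw}, which for extended systems without detailed balance are generally studied numerically \cite{heller,order}. Condensation has been proved for autocatalytic schemes with a product form stationary law \cite{hoessly}, but no such formula is available for the Brusselator.

In this Letter we prove that noise selects the pattern, at an amplitude that does not vanish as $N\to\infty$. No proximity to a Turing threshold is needed, and the reaction rates are arbitrary. To our knowledge, this is the first such result for the stationary law of a Turing model on a network.

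Consider a connected network of $\Omega$ nodes with symmetric weights $w_{ij}\ge0$, $w_{ii}=0$, strengths $k_i=\sum_jw_{ij}$ and Laplacian $\Delta_{ij}=w_{ij}-k_i\mathbf 1_{i=j}$. Node $i$ holds $Nx_i$ molecules of the activator $X$ and $Ny_i$ molecules of the inhibitor $Y$. The Brusselator \cite{prigogine} is the Markov process with the following events and rates:
\begin{equation}\label{rates}
\begin{array}{ll}
\emptyset\to X_i & Naf_i\\
X_i\to\emptyset & Ndx_i\\
X_i\to Y_i & Nbx_i\\
2X_i+Y_i\to3X_i\qquad & Ncx_i^2y_i\\
X_i\to X_j & N\mu w_{ij}x_if_j\\
Y_i\to Y_j & N\delta w_{ij}y_if_j .
\end{array}
\end{equation}
Here $f_i=1-(x_i+y_i)/C$ is the vacant fraction of a node that can host $CN$ molecules. For finite $C$ this is the master equation of \cite{adf}, whose rates $a$ and $c$ correspond to our $a/C$ and $cC^2$, and whose weights are $2(1/\mathrm{deg}\,i+1/\mathrm{deg}\,j)$ on each link. The state with all nodes full of $Y$ is then absorbing, so a statement on patterns must refer to a finite time horizon. The dilute model $C=\infty$ has no absorbing state. We treat both.

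For $C=\infty$ the mean field equations are
\begin{eqnarray}
\dot x_i&=&a-(b+d)x_i+cx_i^2y_i+\mu\textstyle\sum_j\Delta_{ij}x_j,\nonumber\\
\dot y_i&=&bx_i-cx_i^2y_i+\delta\textstyle\sum_j\Delta_{ij}y_j,\label{mf}
\end{eqnarray}
with uniform fixed point $x^*=a/d$, $y^*=bd/(ac)$. On a Laplacian mode of eigenvalue $\Lambda\le0$, the Jacobian has trace $b-d-cx^{*2}+(\mu+\delta)\Lambda$ and determinant $(d-b-\mu\Lambda)(cx^{*2}-\delta\Lambda)+bcx^{*2}$. If $b\le d$, the fixed point is therefore linearly stable on every network and for all diffusivities.

The topology enters through one number. Let $G$ be the pseudo-inverse of $-\Delta$, and let $\kappa\ge1$ be such that
\begin{equation}\label{kappa}
w_{ij}\le\frac{\kappa}{\Omega},\qquad |G_{ij}|\le\kappa\Big(\mathbf 1_{i=j}+\frac1\Omega\Big).
\end{equation}
Every connected network has such a $\kappa$. It can be taken independent of $\Omega$ for dense networks, by which we mean those with $w_{ij}=O(1/\Omega)$ and a spectral gap bounded below (see the end of the Appendix).

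An overbar will denote the average over nodes. We call a state \emph{$\eta$-patterned} if there is a set $\mathcal R$ of activator-rich nodes such that
\begin{gather}
\Omega/\delta\le|\mathcal R|\le\eta\Omega,\qquad x_i\ge1/\eta\ \text{ for } i\in\mathcal R,\label{p1}\\
|\bar x-x^*|\le\eta,\qquad \bar y\le\eta,\label{p2}\\
\frac{bx^*}{b+d+\mu k_{\max}}-\eta\le\sum_{i\in\mathcal R}\frac{x_i}{\Omega}\le\frac{bx^*}{b+d+\mu k_{\min}}+\eta.\label{p3}
\end{gather}

\textbf{Theorem.} \emph{Fix $a,b,c,d>0$, $\nu\ge0$ and $0<\eta<1$. There exist $\Omega_0$ and a function $\delta_0(\kappa)$ with the following property. Take any connected network with $\Omega\ge\Omega_0$, any $\mu\ge0$ with $\mu w_{ij}\le\nu/\Omega$ for all $i,j$, and any $\delta\ge\delta_0(\kappa)$. Then there are $\rho,L,C_0>0$ such that, for all large $N$:}

\emph{(a) If $C=\infty$, the stationary distribution exists, is unique, and gives probability at least $1-e^{-\rho N}$ to the $\eta$-patterned states.}

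\emph{(b) If $C_0\le C\le\infty$ and initially $\bar x+\bar y\le x^*+y^*+1$, the expected fraction of the time interval $[0,e^{LN}]$ spent outside the $\eta$-patterned states is at most $e^{-\rho N}$.}

For small $\eta$, the mean activator level is thus that of the uniform state, but its distribution is very different. On a regular network of strength $k$, a small minority of nodes holds the share $b/(b+d+\mu k)$ of all the activator. The other nodes fall to the mean level $x^*(d+\mu k)/(b+d+\mu k)$, and the inhibitor is nearly exhausted. On dense networks any fixed $\mu$ is allowed and $\delta_0$ is independent of $\Omega$, so the rich fraction, at least $1/\delta$, stays finite as the network grows.

Equations (\ref{p1}) and (\ref{p3}) also give $\overline{x^2}\ge\eta^{-1}bx^*/(b+d+\nu)-1$, so the spatial variance of the activator is large. In the van Kampen normalization, the stationary power summed over the non-uniform modes grows at least linearly with $N$, whereas the linear noise approximation predicts a finite limit. For $b\le d$ the limits of large size and long time do not commute. A system prepared at the fixed point stays uniform if $N\to\infty$ first, and is patterned if $t\to\infty$ first.

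The proof, given in the Appendix, compares two costs. A fast inhibitor forms a common pool, as in the shadow limit of reaction--diffusion equations \cite{nishiura}. If few nodes are rich, the pool is well stocked, and a burst of injections at a single node makes that node run away to an arbitrarily high level $S$. The burst has probability at least $e^{-L_0N}$, with $L_0$ \emph{independent of $S$}. Undoing it is much harder. A rich node decays only if the pool is depleted, and depletion requires many competitors of comparable size. We show that smaller competitors lose ground faster than the rich node does, so the pool recovers before the rich node has shrunk by more than a fixed factor. Defeating this mechanism has a probability whose exponent can be made as large as we wish by increasing $S$. Rich nodes therefore accumulate until they have drained the pool. They then carry the whole autocatalytic flux $bx^*$ and lose activator at rate $b+d+\mu k_i$, which yields (\ref{p3}).

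In conclusion, the differentiation of nodes reported in \cite{adf} is, for a sufficiently fast inhibitor, a macroscopic property of the exact stochastic dynamics, whatever the reaction rates. The result has limitations. Our thresholds are very large and have not been optimized, and we make no claim about the parameter values simulated in \cite{adf}. On sparse networks the admissible diffusivities depend on $\Omega$. When the uniform state is stable, the first rich node appears only after a time exponential in $N$ \cite{fw}. Finding the sharp boundary of the patterned phase, and the exact number of rich nodes, remains open.

\appendix
\section{}

Write $z_j=x_j+y_j$, $\beta_j=b+d+\mu k_j$ and $\beta=b+d+\nu\ge\beta_j$. Let $x_{(l)}$ be the $l$-th largest of the $x_j$. Injection and migration feed activator to a node at rate at most $N(a+\nu\bar x)$. We take $C=\infty$ until step (F). The letter $A$ denotes positive constants that depend only on $a,b,c,d,\nu$. The other constants are fixed in the order
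\[
\xi,\ Z,\ \theta,\ h,\ R,\ T,\ S_0,\ \Gamma,\ L,\ K,\ S,\ \Omega_0,\ U,\ \delta_0,\ C_0,
\]
and $N$ is taken large last. A term $o(1)$ tends to zero as $\delta\to\infty$, uniformly in $\Omega$, when $\kappa$ and the earlier constants are fixed.

Set $J=\lceil\kappa S_0\Omega/\delta\rceil$, and let $\Gamma\ge\delta\kappa(J-1)/\Omega$. We may assume $J\le\Omega/4$. We prove the theorem for $\Omega\ge\Omega_0(\Gamma)$ and $\delta\ge\delta_0(\Gamma,\kappa)$, where $S_0$ and the function $\Omega_0(\Gamma)$ do not involve $\kappa$. This suffices. If $\Omega\ge\Omega_0(\kappa^2S_0)$, we take $\Gamma=\kappa^2S_0$. Otherwise $\delta\ge\kappa S_0\Omega_0(\kappa^2S_0)$ forces $J=1$, and we take $\Gamma=0$. Thus $\Omega_0(0)$ serves for all networks.

We use a standard martingale bound \cite{darling}. Suppose that $F$ jumps by $g/N$ at events of rate $Nr$, with $|g|\le1/\varepsilon$, and let $\sum$ run over the types of event. Since $e^u\le1+u+u^2$ for $|u|\le1$, the exponential of $N[\pm\varepsilon(F-\int\sum rg)-\varepsilon^2\int\sum rg^2]$ is a supermartingale. Hence, from any stopping time $s$ and except with probability $2e^{-N\varepsilon E}$,
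\begin{equation}\label{mart}
\Big|F(t)-F(s)-\int_s^t\!\sum rg\Big|\le\varepsilon\int_s^t\!\sum rg^2+E
\end{equation}
for all $t\ge s$. With Gronwall's lemma this gives Kurtz's estimate \cite{kurtz,darling}: over bounded times, and uniformly for bounded initial concentrations, the process stays within any fixed distance of the solution of (\ref{mf}), except with probability exponentially small in $N$.

\emph{(A) A priori bounds.} Put $\xi=ae^{-3\beta}/2$. Call a node supplied if at least $\xi N$ molecules are injected there during $[t,t+1]$ and neither die, convert nor move before $t+3$. These numbers are independent Poisson variables of mean at least $2\xi N$, so each node fails with probability at most $e^{-\xi N/4}$. Except with probability $e^{-\xi N\Omega/10}$, the set $\mathcal G$ of supplied nodes has $|\mathcal G|\ge\Omega/2$. On $\mathcal G$ we have $x_j\ge\xi$ throughout $[t+1,t+3]$.

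Consider a molecule present at time $t$ and still alive at $t+1$. From then on, give it its own clocks of rates $b$, $d$ and $c\xi^2$, and its own random walk with generator $\delta\Delta$, which it follows until it is first in state $X$. The third clock represents part of its conversion rate on $\mathcal G$. These data are independent of $\mathcal G$ and of the new arrivals. The molecule is certainly dead at $t+3$ if
\begin{enumerate}
\item the third clock rings in $[t+1,t+2]$ while the walk is on $\mathcal G$;
\item the $b$ clock is silent in $[t+1,t+3]$;
\item the $d$ clock rings in $[t+2,t+3]$.
\end{enumerate}
The mean time spent on $\mathcal G$ in a unit interval is $|\mathcal G|/\Omega+\delta^{-1}[(I-e^{\delta\Delta})G\mathbf 1_{\mathcal G}]_i$, where $i$ is the starting node. This is at least $1/4$ if $|\mathcal G|\ge\Omega/2$ and $\delta\ge16\kappa$. So these events, independent for different molecules, have probability at least $p=(1-e^{-c\xi^2})e^{-2b}(1-e^{-d})/4$.

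Let $M=N\Omega\bar z$. Arrivals in $[t,t+3]$ are Poisson with mean $3aN\Omega$. Using the Cauchy--Schwarz inequality on the event $|\mathcal G|<\Omega/2$, we get, for a small fixed $\vartheta>0$ and given the state at time $t$,
\begin{align*}
\langle e^{\vartheta[M(t+3)-M(t)]}\rangle\le{}& e^{-p(1-e^{-\vartheta})M(t)+3aN\Omega(e^\vartheta-1)}\\
&+e^{-\xi N\Omega/40}.
\end{align*}
Separating large from small $M(t)$, we find a constant $Z_1\ge x^*+y^*$, depending only on $a,b,c,d,\nu$, with
\begin{equation}\label{foster}
\langle e^{\vartheta M(t+3)}\rangle\le2e^{-\xi N\Omega/40}e^{\vartheta M(t)}+e^{\vartheta Z_1N\Omega}.
\end{equation}
The process is irreducible, and it cannot explode because $M$ grows only by injection. By Foster's criterion \cite{meyn}, it has a unique stationary law, under which $\langle e^{\vartheta M}\rangle\le2e^{\vartheta Z_1N\Omega}$. In particular $\bar z\le Z_1+1$ except with stationary probability $2e^{-\vartheta N\Omega}$. Put $Z=Z_1+1+4a$. By (\ref{foster}), if $\bar z(t)\le Z_1+1$, then $\bar z(t+3)\le Z_1+1$ and $\bar z\le Z$ in between, except with probability $e^{-N\Omega/A}$.

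Next we bound $y_j$. The identity $-(\Delta G)_{jj}=1-1/\Omega$ and (\ref{kappa}) give $k_j\ge1/(4\kappa)$. Hence there is $U_0(\kappa)$ such that, for all $\delta\ge1$, $x_j\ge0$ and $y_j\ge U_0$,
\[
4e\,(2\delta\kappa Z+bx_j)\le\delta k_jy_j+cx_j^2y_j .
\]
When $\bar z\le2Z$ and $y_j\ge U_0$, the rate of upward jumps of $y_j$ is thus at most $1/(2e)$ times the rate of downward jumps. This remains true for finite $C$ if all $f_i\ge1/2$, and in (\ref{mf}) it makes $y_j$ decrease. While $\bar z\le Z$, the drift of $V=e^{Ny_j}$ is therefore at most $-V+O(N)e^{NU_0}$. By time $N^2$ the initial value $V\le e^{N\Omega Z}$ has been damped below $1$. Doob's inequality then bounds the probability that $y_j$ exceeds $U=U_0+L+3$ during $[N^2,e^{LN}]$ by $O(N)e^{-3N}$.

Call a state \emph{regular} if $\bar z\le Z$, all $y_j\le U$, and at least half of the nodes have $x_j\ge\xi$. A union bound over windows shows that, for large $\Omega$ and $\bar z(0)\le Z_1+1$, the state is regular throughout $[N^2,e^{LN}]$ except with probability $e^{-2N}$.

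\emph{(B) The inhibitor pool.} Let $\phi_j=bx_j+cx_j^2y_j$ and $F=\sum_lG_{jl}y_l$. Migration contributes $-\delta(y_j-\bar y)$ to the drift of $F$, and the reactions contribute at most $\kappa(\phi_j+\bar\phi)$ in absolute value. For a solution of (\ref{mf}) with $\bar z\le2Z$ and all $y_l\le2U$, and for $t-s\le1$, it follows that
\begin{equation}\label{mix}
\Big|\int_s^t(y_j-\bar y)\Big|\le\frac\kappa\delta\Big[4(U+Z)+\int_s^t(\phi_j+\bar\phi)\Big].
\end{equation}
Also $\int_s^t\bar\phi\le A$, because $\dot{\bar y}=2b\bar x-\bar\phi$. Therefore
\begin{equation}\label{mix2}
\int_s^ty_j=\int_s^t\bar y+o(1)
\end{equation}
as long as $x_j$ stays below a constant fixed before $\delta$.

The same holds for the process while it is regular, except with probability $2e^{-N\Omega/2}+2e^{-N\delta^{1/4}}$. Indeed, (\ref{mart}) for $\Omega\bar y$, with $\varepsilon=1/2$ and $E=\Omega$, gives $\int\bar\phi\le A$. For $F$ we have $|g|\le4\kappa$, and migration contributes at most $2\delta UG_{jj}\le4\kappa\delta U$ to $\sum rg^2$. The reactions contribute at most $2\kappa^2(\phi_j+\bar\phi)$. Taking $\varepsilon=\delta^{-1/2}$ and $E=\delta^{3/4}$ adds only $o(1)$ to (\ref{mix}).

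Now let $\mathcal B$ be a set of nodes with $|\mathcal B|\le\Omega/4$ and $\delta\kappa|\mathcal B|/\Omega\le2\Gamma$. Suppose that during $[s,s+\tau]$, $\tau\le1$, half of all nodes have $x_j\ge\xi'$, and that $x_j\le q_j$ outside $\mathcal B$, with $q_j$ bounded independently of $\delta$ and $\Omega$. Put $Q=\Omega^{-1}\sum_{j\notin\mathcal B}q_j^2$ and $H(t)=\int_s^t\bar y$. Outside $\mathcal B$, the total inhibitor concentration is produced at rate at least $b\xi'\Omega/4$. It is consumed at rate at most $c\sum_{j\notin\mathcal B}q_j^2y_j$, and escapes into $\mathcal B$ at rate at most $2\Gamma\Omega\bar y$. With (\ref{mix2}),
\[
\bar y(t)\ge b\xi'(t-s)/8-2(cQ+2\Gamma)H(t)-\epsilon .
\]
For (\ref{mf}), $\epsilon=o(1)$. For the process, we apply (\ref{mart}) to the net count of these three kinds of event, with $\varepsilon=1/2$ and $E=h^3\Omega$, and obtain $\epsilon=2h^3$. Integrating, and using that $H$ increases,
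\begin{equation}\label{pool}
\int_s^{s+\tau}\bar y\ \ge\ \frac{b\xi'\tau^2/16-\epsilon\tau}{1+2(cQ+2\Gamma)\tau}.
\end{equation}

\emph{(C) Nucleation.} We claim that there are $t_1\le1$ and $L_0$, depending on $S_0$ and $\Gamma$ but not on $S$, with the following property when $S$, $\Omega$ and $\delta$ are large. From a regular state with $x_{(J)}\le S_0$ and $x_{(l)}\ge\theta S/2$ (no condition if $l=0$), the probability that $x_{(l+1)}(t_1)\ge2S$ is at least $e^{-L_0N}$.

Let $\mathcal A=\{j:x_j>S_0\}$. It has fewer than $J$ elements and contains the $l$ largest nodes. Choose $j_0\notin\mathcal A$, raise its injection rate to a constant $a'\ge a$ fixed below, and consider (\ref{mf}) with this change. For $\Omega\ge a'$ and $t\le1$ we have $\bar z\le2Z$ and $y_j\le U$. Choose $t_1\le1$ with $(a+2\nu Z+8cS_0^2Z)t_1\le S_0/2$. By (\ref{mix2}), all nodes outside $\mathcal A\cup\{j_0\}$ stay below $2S_0$ up to time $t_1$.

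Let $i$ be $j_0$ or one of the $l$ largest nodes, and suppose that $x_i\le S'=3Se^\beta$ throughout $[0,t_1]$. Apply (\ref{pool}) on $[t_1/2,t_1]$ with $\xi'=\xi e^{-\beta}$. If $J\ge2$, take $\mathcal B=\mathcal A\cup\{j_0\}$, which has at most $2(J-1)$ elements. If $J=1$, then $i=j_0$, and we take $\mathcal B=\emptyset$ and $\Omega\ge S'^2$. In both cases $Q\le4S_0^2+1$. By (\ref{pool}) and (\ref{mix2}), $c\int_{t_1/2}^{t_1}y_i\ge\lambda_0$, where $\lambda_0>0$ depends only on $S_0$ and $\Gamma$. The variable $u=1/x_i$ obeys $\dot u\le\beta u-cy_i$, so
\[
0<u(t_1)\le e^\beta u(t_1/2)-\lambda_0 .
\]
This is impossible if $x_i(t_1/2)\ge e^\beta/\lambda_0$. That inequality holds for the $l$ largest nodes if $S$ is large, and for $j_0$ if $a'=a+2e^{2\beta}/(\lambda_0t_1)$. So each of these $l+1$ nodes reaches $S'$. Since it decays at rate at most $\beta$, it is at least $3S$ at time $t_1$.

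By Kurtz's estimate, with probability at least $1/2$ the modified process has $x_{(l+1)}(t_1)\ge2S$, keeps $\bar z\le3Z$, and has $O(N)$ events, of which at most $2a'N$ are injections at $j_0$. On such paths the likelihood ratio of the original process to the modified one is at least $(a/a')^{2a'N}$. The claim follows with $L_0=2a'\ln(a'/a)+2$. We set $L=L_0+1$.

\emph{(D) Persistence.} Starting at time $N^2$, divide time into steps $[t_n,t_{n+1}]$ by the rule
\[
\tau+S\lambda=h,\qquad\tau=t_{n+1}-t_n,\quad\lambda=c\int_{t_n}^{t_{n+1}}\bar y .
\]
While the state is regular, $\tau\ge h/(1+cSZ)$. Take $K\ge(L+5)/h^3$, $K\ge(a+\nu Z)/h$ and $S\ge K/\theta$. Write $x=x_j(t_n)$. Throughout the step we have
\begin{equation}\label{low}
x_j(t)\ge x-Ah(x+K).
\end{equation}
If $x\le2S$, we also have $x_j(t)\le2(x+K)$ and
\begin{equation}\label{euler}
|x_j(t_{n+1})-x-x^2\lambda+\beta_jx\tau|\le Ah^2(x+K).
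\end{equation}

To see this, use (\ref{mart}) with $\varepsilon=h$ and $E=h^2K$. Applied to the molecules present at $t_n$, which leave at rate at most $\beta$, it gives (\ref{low}). Apply it next to $x_j$, for as long as $x_j\le2(x+K)\le6S$. By (\ref{mix2}), $c\int y_j\le2h/S$, so the integrated rate of all events that change $x_j$ is at most $NAh(x+K)$. Hence $|x_j(t)-x|\le Ah(x+K)$, and for small $h$ the bound $2(x+K)$ is never reached. Replacing $x_j(t)$ by $x$ in the drift now costs $Ah^2(x+K)$. The feed is at most $(a+\nu Z)h\le h^2K$, and $cx^2\int y_j=x^2\lambda+o(1)$. This proves (\ref{euler}).

For every $l\le J$ with $x_{(l)}(t_n)\le S$ we also require (\ref{pool}), with $\mathcal B$ the $l-1$ largest nodes at $t_n$, $\xi'=\xi$ and $q_j=2(x_j(t_n)+K)$. For large $\Omega$ and $\delta$, the probability that one of these estimates fails in a given step, while the state is regular, is at most $e^{-(L+4)N}$. Let $t_{\rm f}$ be the first time after $N^2$ at which one of them, or regularity, fails. Then $t_{\rm f}>e^{LN}$ except with probability $e^{-N}$.

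We claim that \emph{if $l\le J$ and $x_{(l)}\ge S$ at some grid time, then $x_{(l)}\ge\theta S/2$ from then until $t_{\rm f}$.} The argument is deterministic. Write $s_n=x_{(l)}(t_n)$. By (\ref{low}) it suffices to prove $s_n\ge\theta S$. Consider a run of indices with $s_n<S$, renumbered to start at $n=0$, so that $s_{-1}\ge S$ and $s_0\ge S/2$. We take $\theta\le1/4$ and argue by induction, assuming $\theta S\le s_m<S$ for $0\le m\le n$. Apply (\ref{euler}) to the $l$ largest nodes, or (\ref{low}) to those above $2S$. The resulting bounds increase with $x$, and give
\begin{equation}\label{sn}
s_{n+1}\ge s_n(1+v),\qquad v=s_n\lambda-\beta\tau-Ah^2 .
\end{equation}

The key is a barrier for the smaller nodes. Put $\gamma=(b+d)/(2\beta)$ and $\zeta_j=x_j(t_0)+K/\theta$. Call $j$ light if $\zeta_j\le\gamma\theta^{1-\gamma}S/4$. For light nodes we show that
\begin{equation}\label{barrier}
x_j(t_n)\le B_n=2\zeta_j(s_n/S)^\gamma .
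\end{equation}
This holds at $n=0$, and $K\le B_n\le\gamma s_n/2$ while $\theta S\le s_n\le S$. If it holds at $n$, then (\ref{euler}) and $\beta_j\ge2\gamma\beta$ give
\[
x_j(t_{n+1})\le B_n(1+\gamma s_n\lambda/2-2\gamma\beta\tau+Ah^2).
\]
On the other hand, (\ref{sn}) and $(1+v)^\gamma\ge1+\gamma v-v^2$ give
\[
B_{n+1}\ge B_n(1+\gamma s_n\lambda-\gamma\beta\tau-Ah^2).
\]
The second bracket exceeds the first by at least $\gamma\min(\theta/2,\beta)h-Ah^2$, which is positive for small $h$. This proves (\ref{barrier}).

If $s_n\ge2\theta S$, then $s_{n+1}\ge\theta S$ by (\ref{sn}). Suppose that $s_n<2\theta S$, and recall that $x_j(t_n)\le s_n$ outside $\mathcal B$. For large $S$, a node that is not light has $x_j(t_0)>\gamma\theta^{1-\gamma}S/8$. Since $\bar x(t_0)\le Z$, such nodes form a fraction at most $8Z/(\gamma\theta^{1-\gamma}S)$ of the network. They contribute at most $16Z\theta^\gamma s_n/\gamma$ to $\Omega^{-1}\sum_{j\notin\mathcal B}x_j(t_n)^2$. For light nodes outside $\mathcal B$, (\ref{barrier}) gives
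\[
x_j(t_n)^2\le4(2\theta)^\gamma x_j(t_0)s_n+16K^2/\theta^2 .
\]
For large $S$ it follows that $cQ+2\Gamma\le A_1\theta^\gamma s_n$, where $A_1$ depends only on $a,b,c,d,\nu$.

Let $\tau_*=h\min\{1/2,\theta/(4\beta)\}$. If $\tau<\tau_*$, then $S\lambda>h/2$ and $s_n\lambda-\beta\tau\ge\theta h/4$. If $\tau\ge\tau_*$, then for small $h$ and large $S$, (\ref{pool}) yields
\[
s_n\lambda\ge\frac{cb\xi\,\tau}{128A_1\theta^\gamma}\ge2\beta\tau ,
\]
the last inequality being our choice of $\theta$. Then $s_n\lambda-\beta\tau\ge\beta\tau_*$. In both cases $v\ge0$ for small $h$, so $s_{n+1}\ge s_n$. The claim is proved.

\emph{(E) The patterned state.} Let $l(t)$ be the largest $l\le J$ for which $x_{(l)}$ has been at least $S$ at a grid time up to $t$, and $0$ if there is none. Start a trial at the first time after $N^2$ at which $x_{(J)}\le S_0$. Start each later trial at the first such time at least two units after the previous start. Count only trials begun before $t_{\rm f}$.

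By (D), at the start of a trial $x_{(l(t))}\ge\theta S/2>S_0$ if $l(t)\ge1$, so $l(t)<J$. By (C), the trial succeeds with conditional probability at least $e^{-L_0N}$. By (\ref{low}), a success increases $l(t)$ before the next trial. There are thus at most $J$ successes, and at most $Je^{L_0N}$ trials on average. Every $t\in[N^2+T,t_{\rm f})$ whose window $[t-T,t]$ meets $\{x_{(J)}\le S_0\}$ lies within $T+2$ of the start of a trial. The expected fraction of $[0,e^{LN}]$ taken by these times is at most $(T+2)Je^{-N}$.

Consider any other window before $t_{\rm f}$, and shift it to $[0,T]$. Discarding an event of exponentially small probability, the process is as close as we wish to a solution of (\ref{mf}). This solution has $\bar z\le2Z$, $y_j\le2U$ and $x_{(J)}\ge S_0/2$ on $[0,T]$.

On every unit subinterval, $J$ nodes remain above $S_0e^{-\beta}/2$. For each of them, $\dot u\le\beta u-cy_j$ with $u=1/x_j$ gives $\int y_j\le A/S_0$. Averaging (\ref{mix}) over these nodes,
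\[
\int\bar y\le\frac A{S_0}+\frac{A\kappa\Omega}{\delta J}+o(1)\le\frac{2A}{S_0}+o(1).
\]
Since $\dot{\bar y}\le2bZ$, we get $\bar y\le\epsilon_0=A/\sqrt{S_0}$ on $[1,T]$. The equation $\dot{\bar z}=a-d\bar z+d\bar y$ then gives $|\bar x(t)-x^*|\le2\epsilon_0+Ae^{-d(t-1)}$. Use $c\,\overline{x^2y}=b\bar x-\dot{\bar y}$ and integrate by parts. For every $\beta'\in[b+d,\beta]$,
\begin{equation}\label{flux}
\Big|\int_1^Te^{-\beta'(T-s)}c\,\overline{x^2y}\,ds-\frac{bx^*}{\beta'}\Big|\le A(\epsilon_0+Te^{-dT}).
\end{equation}

Let $\mathcal R$ be the set of nodes at which the process has $x_j(T)>R$. If $S_0\ge R$, then $J\le|\mathcal R|\le Z\Omega/R$. Outside $\mathcal R$ the solution satisfies $x_j\le(R+1)e^{\beta T}$ on the whole window. Those nodes contribute at most $c(R+1)^2e^{2\beta T}\epsilon_0$ to $c\,\overline{x^2y}$ on $[1,T]$. Now sum over $\mathcal R$, and divide by $\Omega$, the identity
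\begin{align*}
x_j(T)={}&e^{-\beta_j(T-1)}x_j(1)+\int_1^Te^{-\beta_j(T-s)}\\
&\times\Big[a+\mu\sum_lw_{jl}x_l+cx_j^2y_j\Big]ds .
\end{align*}
The initial values contribute at most $Ae^{-dT}$, and the feed at most $A/R$. The autocatalytic term is bounded on both sides by (\ref{flux}), with $\beta'=\min_j\beta_j$ and $\beta'=\max_j\beta_j$, up to the contribution of the nodes outside $\mathcal R$. Choosing $R$, then $T$, then $S_0$ large gives (\ref{p1})--(\ref{p3}).

This proves (b) for $C=\infty$, from any initial state with $\bar z\le Z_1+1$. If the process starts from its stationary law, the expected fraction of unpatterned time equals the stationary probability of the unpatterned states. Together with (\ref{foster}), this proves (a).

\emph{(F) Finite capacity.} Stop the process when $\bar z$ exceeds $3Z$. Until then $1-(3Z\Omega+1)/C\le f_i\le1$, and the total rate is $O(N)$, uniformly in $C$. On an interval of length at most $T+3$, the likelihood ratio of the finite capacity process to the dilute one is
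\[
\Big(\prod f\Big)\exp\Big[N\int\sum(r_\infty-r_C)\Big],
\]
where the product runs over the injections and migrations that occur. This is at most $e^{\epsilon_CN}$, and at least $e^{-\epsilon_CN}$ on the paths used in (C), with $\epsilon_C\to0$ as $C\to\infty$. The bound on $y_j$ in (A) was proved directly for $f_i\ge1/2$. Every other failure probability used for (b) concerns an interval of that length, and is at most multiplied by $e^{\epsilon_CN}$. The success probability in (C) is at most divided by the same factor. All the exponents have room for this change when $C$ is large. This completes the proof of the theorem.

It remains to bound $\kappa$ on dense networks. Suppose that $w_{ij}\le\kappa_1/\Omega$ and that the nonzero eigenvalues of $-\Delta$ are at least $\Lambda_*$, so that $k_i\ge\Lambda_*/2$. Let $D=\mathrm{diag}(k_i)$, and let $\Pi$ be the projection on vectors of zero mean. From $(D-w)G=G(D-w)=\Pi$ we get
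\[
G=D^{-1}\Pi+D^{-1}(w\Pi+wGw)D^{-1}.
\]
Here $|(w\Pi)_{ij}|\le\kappa_1/\Omega$, and $|(wGw)_{ij}|\le\kappa_1^2/(\Lambda_*\Omega)$ by the Cauchy--Schwarz inequality. Hence (\ref{kappa}) holds with a $\kappa$ that depends only on $\kappa_1$ and $\Lambda_*$.

\end{document}
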